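\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\title[Zeros of $L$-functions near the critical line]{Zeros of $L$-functions near the critical line\\ without a trace formula}
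\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a sharpened form of the Blomer--Thorner zero density estimate for $L$-functions of $\GL(m)$ newforms of level $q$. A count of lattice points in a box replaces the Kuznetsov formula, and the zeros are then counted with the Phragm\'en--Lindel\"of principle and Jensen's formula.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Zero density estimates}
Many consequences of the generalized Riemann hypothesis remain true on average over a family of $L$-functions as long as zeros to the right of the critical line are rare. For questions such as the order of vanishing at the central point, one needs to know this very close to the line, where a loss of even a small power of the conductor is too much. Blomer and Thorner \cite{BT} obtained an estimate of this quality for $\GL(m)$ by means of the relative trace formula. The purpose of this paper is to give a simpler proof.

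Fix an integer $m\geq 2$ and a bounded interval $\mathcal{I}\subseteq(0,\infty)$. All implied constants may depend on $m$ and $\mathcal{I}$. Let $\Gamma_0(q)\subseteq\SL_m(\Z)$ consist of the matrices with bottom row $\equiv(0,\dots,0,*)\bmod q$, and put
\[
V(q)=[\SL_m(\Z):\Gamma_0(q)]\asymp q^m/\varphi(q).
\]
The Hecke--Maa{\ss} newforms for $\Gamma_0(q)$ with Laplace eigenvalue in $\mathcal{I}$ generate a finite set $\cF(q)$ of cuspidal automorphic representations. For $\pi\in\cF(q)$, let $N_\pi(\sigma,T)$ count, with multiplicity, the zeros $\rho$ of $L(s,\pi)$ with $\re\rho\geq\sigma$ and $|\im\rho|\leq T$. The main result of \cite{BT} (Theorem 1.1 there) states that if $q,T\geq2$, $\sigma\geq1/2$ and $0<B<1$, then
\begin{equation}\label{eq:BT}
\frac{1}{V(q)}\sum_{\pi\in\cF(q)}\frac{N_\pi(\sigma,T)}{L(1,\pi,\Ad)}\ll_B T^m q^{-B(\sigma-\frac12)}F(q)(\log q)^5,
\end{equation}
where $F(q)\geq 1$ is a certain product over the primes dividing $q$. We prove the following.

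\begin{theorem}\label{thm:ZDE}
If $q\geq2$ is an integer, $T\geq2$ and $\sigma\geq1/2$, then
\[
\frac{1}{V(q)}\sum_{\pi\in\cF(q)}\frac{N_\pi(\sigma,T)}{L(1,\pi,\Ad)}\ll T^{1+\frac m2}\,q^{-(\sigma-\frac12)}(\log q)^3 .
\]
\end{theorem}

\begin{remark}
Since $1+m/2\leq m$, this contains \eqref{eq:BT}. It also reaches $B=1$ and removes $F(q)$.
\end{remark}

As in \cite[Corollary 1.2]{BT}, an unweighted bound follows at once.

\begin{corollary}
Under the same hypotheses,
\[
\frac{1}{V(q)}\sum_{\pi\in\cF(q)}N_\pi(\sigma,T)\ll T^{1+\frac m2}\,q^{-(\sigma-\frac12)}(\log q)^3\max_{\pi\in\cF(q)}L(1,\pi,\Ad).
\]
\end{corollary}

The arithmetic input is a large sieve inequality. For $\bn=(n_1,\dots,n_{m-1})\in\N^{m-1}$, put
\[
w(\bn)=n_1n_2^2\cdots n_{m-1}^{m-1},
\]
and let $B_\pi(\bn)$ be the normalized Fourier coefficient \eqref{eq:B} of the newform. (The entries of $\bn$ are listed in the opposite order in \cite{BT}.)

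\begin{theorem}\label{thm:LS}
If $q\geq2$ is an integer, $N\geq1$ and $\beta\colon\N^{m-1}\to\mathbb{C}$, then
\[
\frac{1}{V(q)}\sum_{\pi\in\cF(q)}\frac{1}{L(1,\pi,\Ad)}\Big|\sum_{w(\bn)\leq N}\beta(\bn)B_\pi(\bn)\Big|^2\ll\Big(1+\frac Nq\Big)\sum_{w(\bn)\leq N}|\beta(\bn)|^2 .
\]
\end{theorem}

When $N$ is at most a small multiple of $q$ and $\bn$ is coprime to $q$, this is \cite[Theorem 1.3]{BT}, which extends \cite[Theorem 4]{Blomer}. Earlier, Venkatesh \cite{Venkatesh} used the geometry of fundamental domains to treat sums of Hecke eigenvalues of length up to $q^{1/(2m-2)}$. For large sieves in general families, and for density estimates suited to $\sigma$ near $1$, see Humphries and Thorner \cite{HT} and Pascadi and Thorner \cite{PT}. We do not treat the level $1$ family of \cite[Theorem 1.4]{BT}.

\subsection{The method}
The large sieve in \cite{BT} rests on the spectral decomposition, the $\GL(m)$ Kuznetsov formula, and an analysis of the Kloosterman sums attached to each Weyl element, much of it imported from \cite{Blomer}. We use none of these. By Bessel's inequality, the Fourier coefficients of a cusp form with $w(\bn)\leq N$ are controlled by its $L^2$-mass on a certain region. Counting bottom rows of matrices shows that this region covers the automorphic quotient $O(1+N/q)$ times (Lemma \ref{lem:count}).

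The absence of restrictions on $N$ and $\bn$ shortens the rest of the proof. Ramified Euler factors need not be split off, and large $T$ is not a separate case, so the appeal to \cite{HT} in \cite{BT} disappears. A single convexity lemma, used twice, replaces both the approximate functional equation and the zero-detecting contour integral. Jensen's formula on one disc then counts all the zeros.

Several ideas are borrowed. The mollifier, its expression \eqref{eq:mu} through the $B_\pi(\bn)$, and its separation from $L(s,\pi)$ by the Cauchy--Schwarz inequality come from \cite{BT}. The finite covering of the archimedean parameters follows \cite[Lemma 6]{Blomer}. A geometric approach to the $\GL(m)$ large sieve goes back to \cite{Venkatesh}, and for $m=2$ the combination of Parseval's identity with a count of bottom rows is classical \cite[Lemma 2.10 and Theorem 3.2]{Iwaniec}. Lemma \ref{lem:Bessel} is the $L^2$ form of the Fourier expansion of Piatetski-Shapiro and Shalika \cite{Shalika}, and Lemma \ref{lem:norm} is the usual Rankin--Selberg computation. Counting the zeros of a mollified function by convexity and a Jensen-type formula is in the tradition of Bohr and Landau; see \cite[Chapter IX]{Titchmarsh} and, for a family of modular forms, Kowalski and Michel \cite{KM}.

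No result of \cite{BT} or \cite{Blomer} is assumed. The automorphic facts that we quote are collected in Section \ref{sec:L}, and each concerns one representation at a time.

\section{Properties of \texorpdfstring{$L$}{L}-functions and newforms}\label{sec:L}

\subsection{\texorpdfstring{$L$}{L}-functions}
Each $\pi\in\cF(q)$ has trivial central character and conductor $q$ \cite{JPSS}. For $\re s>1$, write
\[
L(s,\pi)=\prod_p\prod_{j=1}^m\Big(1-\frac{\alpha_{j,\pi}(p)}{p^{s}}\Big)^{-1}=\sum_{n\geq1}\frac{\lambda_\pi(n)}{n^s},\qquad \frac1{L(s,\pi)}=\sum_{n\geq1}\frac{\mu_\pi(n)}{n^s}.
\]
The product $\prod_j\alpha_{j,\pi}(p)$ is $1$ if $p\nmid q$ and $0$ if $p\mid q$. The representation $\pi_\infty$ is a spherical representation twisted by $\mathrm{sgn}^{\epsilon_\pi}$, where $\epsilon_\pi\in\{0,1\}$. With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, we have
\[
L(s,\pi_\infty)=\prod_{j=1}^m\Gamma_\R(s+\epsilon_\pi+\nu_{j,\pi}),\qquad\sum_{j=1}^m\nu_{j,\pi}=0 .
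\]
By \cite{LRS,MS},
\begin{equation}\label{eq:LRS}
|\alpha_{j,\pi}(p)|\leq p^{\theta},\qquad|\re\nu_{j,\pi}|\leq\theta,\qquad\theta=\frac12-\frac1{m^2+1}.
\end{equation}
The Laplace eigenvalue $\frac{m^3-m}{24}-\frac12\sum_j\nu_{j,\pi}^2$ is bounded. Hence $\nu_\pi=(\nu_{j,\pi})_j$ lies in a compact set $\mathcal{N}\subseteq\{\nu\in\mathbb{C}^m:\sum_j\nu_j=0,\ |\re\nu_j|\leq\theta\}$ that does not depend on $q$.

The function $L(s,\pi)$ is entire and of polynomial growth in vertical strips. By the functional equation, $|q^{s/2}L(s,\pi_\infty)L(s,\pi)|$ is invariant under $s\mapsto1-\bar s$. On the line $\re s=-\frac12$ we have $1-\bar s=s+2$ and $|L(s+2,\pi)|\leq\zeta(\frac32-\theta)^m$. Since $\Gamma_\R(s+2)=s\Gamma_\R(s)/(2\pi)$, it follows that
\begin{equation}\label{eq:left}
L(s,\pi)\ll q|s|^m,\qquad\re s=-\tfrac12 .
\end{equation}
The Riemann--von Mangoldt formula \cite[Theorem 5.8]{IK} gives
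\begin{equation}\label{eq:RvM}
N_\pi(\tfrac12,T)\ll T\log(qT),\qquad T\geq2 .
\end{equation}

Let $s_\kappa$ be the Schur polynomial of a partition $\kappa$. We define
\begin{equation}\label{eq:B}
B_\pi(\bn)=\prod_p s_{\kappa(p)}\big(\alpha_{1,\pi}(p),\dots,\alpha_{m,\pi}(p)\big),\qquad\kappa(p)_j=\ord_p(n_j\cdots n_{m-1}).
\end{equation}
Thus $\kappa(p)$ is a partition of $\ord_pw(\bn)$ into at most $m-1$ parts. The partitions $(k)$ and $(1,\dots,1)$ give the complete and the elementary symmetric polynomials. Therefore $\lambda_\pi(n)=B_\pi(n,1,\dots,1)$, and $\mu_\pi(n)$ vanishes unless $n=w(\bn)d^m$ with $n_1\cdots n_{m-1}d$ squarefree and $(d,q)=1$. Such a representation of $n$ is unique, and
\begin{equation}\label{eq:mu}
\mu_\pi(w(\bn)d^m)=\pm B_\pi(\bn),
\end{equation}
where the sign is the Liouville function of $n$. In particular, it does not depend on $\pi$.

As usual, $L(1,\pi,\Ad)>0$ is the residue of $L(s,\pi\times\widetilde\pi)$ at $s=1$. For $s>1$, write
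\[
\log L(s,\pi\times\widetilde\pi)=\sum_p\sum_{k\geq1}\frac{a_{\pi\times\widetilde\pi}(p^k)}{kp^{ks}}.
\]
Then $|\sum_j\alpha_{j,\pi}(p)^k|^2\leq a_{\pi\times\widetilde\pi}(p^k)$. This is an equality for $p\nmid q$, and is due to Brumley for $p\mid q$ \cite[Lemma 2.2 and Appendix]{ST}. Cauchy's identity \cite[I.4]{Macdonald} reads
\[
\sum_\kappa|s_\kappa(\alpha_1,\dots,\alpha_m)|^2x^{|\kappa|}=\exp\Big(\sum_{k\geq1}\Big|\sum_j\alpha_j^k\Big|^2\frac{x^k}{k}\Big).
\]
Taking $x=p^{-s}$ and multiplying over $p$, we obtain
\begin{equation}\label{eq:RS}
\sum_{\bn}\frac{|B_\pi(\bn)|^2}{w(\bn)^s}\leq L(s,\pi\times\widetilde\pi),\qquad s>1 .
\end{equation}

\subsection{Newforms}
It is convenient to allow determinant $-1$. Let
\[
G=\{g\in\GL_m(\R):|\det g|=1\}=UAK,
\]
where $U$ is the upper triangular unipotent group, $A$ consists of the positive diagonal matrices $a=\mathrm{diag}(a_1,\dots,a_m)$ in $G$, and $K=\mathrm{O}(m)$. We use the Haar measure $\delta(a)^{-1}du\,da\,dk$, where $\delta(a)=\prod_{i<j}a_i/a_j$, and give $K$ and all compact unipotent quotients volume $1$. Let $e_j$ denote the standard row vectors and $|\cdot|$ the Euclidean norm. Put
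\[
\Gamma=\{\gamma\in\GL_m(\Z):e_m\gamma\equiv(0,\dots,0,*)\bmod q\},\qquad P=\{\gamma\in\GL_m(\Z):e_m\gamma=e_m\}.
\]
The map $\gamma\mapsto e_m\gamma$ identifies $P\backslash\Gamma$ with the set $\mathcal{V}$ of primitive vectors in $\Z^m$ that are congruent to $(0,\dots,0,*)$ modulo $q$. The newforms $\phi_\pi$ are pairwise orthogonal cusp forms on $\Gamma\backslash G=\Gamma_0(q)\backslash\SL_m(\R)$.

For a function $f$ on $P\backslash G$ and $\bn\in\N^{m-1}$, write $e(x)=e^{2\pi ix}$ and
\begin{gather*}
f_\bn(g)=\int_{U(\Z)\backslash U}f(ug)\,e\Big(-\sum_{j=1}^{m-1}n_ju_{j,j+1}\Big)du,\\
t_\bn=w(\bn)^{-1/m}\,\mathrm{diag}(n_1\cdots n_{m-1},\,n_2\cdots n_{m-1},\,\dots,\,n_{m-1},\,1)\in A .
\end{gather*}
The Whittaker function of $\phi_\pi$ is a product of local ones. At a prime $p$, the local factor normalized to be $1$ at the identity takes the value $\delta(p^\kappa)^{-1/2}s_\kappa(\alpha_{1,\pi}(p),\dots,\alpha_{m,\pi}(p))$ at $p^\kappa=\mathrm{diag}(p^{\kappa_1},\dots,p^{\kappa_{m-1}},1)$, for every partition $\kappa$ into at most $m-1$ parts. This is due to Shintani \cite{Shintani} for $p\nmid q$, and to Matringe \cite{Matringe} and Miyauchi \cite[Theorem 4.1]{Miyauchi} for $p\mid q$. We may therefore scale $\phi_\pi$ so that, for all $\bn\in\N^{m-1}$,
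\begin{equation}\label{eq:Fourier}
(\phi_\pi)_\bn(ak)=(\det k)^{\epsilon_\pi}B_\pi(\bn)\,\delta(t_\bn)^{-1/2}\,W_{\nu_\pi}(t_\bn a),\qquad a\in A,\ k\in K .
\end{equation}
Here $W_\nu(a)$ is the completed spherical Whittaker function, which is continuous on $\mathcal{N}\times A$ \cite{Jacquet}. Stade's formula \cite{Stade} states that, for some constant $c_m>0$,
\begin{equation}\label{eq:Stade}
\int_A|W_\nu(a)|^2a_m^{-ms}\frac{da}{\delta(a)}=\frac{c_m}{\Gamma_\R(ms)}\prod_{i,j=1}^m\Gamma_\R(s+\nu_i+\overline{\nu_j}),\qquad\nu\in\mathcal{N},\ s\geq1 .
\end{equation}
(The integrand is nonnegative, so by Landau's theorem the identity extends from large $s$ to $s>2\theta$.) We use only two consequences: \eqref{eq:Stade} is $O(1)$ for $1\leq s\leq2$, and no $W_\nu$ vanishes identically.

\section{Large sieve inequalities}

We first record the cases of Theorem \ref{thm:LS} that we need, and then prove the theorem. For $r\in\{1,2\}$, define a norm on $\mathbb{C}^{\cF(q)}$ by
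\[
\|z\|_r=\Big(\frac1{V(q)}\sum_{\pi\in\cF(q)}\frac{|z_\pi|^r}{L(1,\pi,\Ad)}\Big)^{1/r}.
\]
Let $L(s)$, $S_X(s)$ and $M(s)$ be the vectors with components
\[
L(s,\pi),\qquad S_X(s,\pi)=\sum_{n\leq X}\frac{\lambda_\pi(n)}{n^s},\qquad M(s,\pi)=\sum_{n\leq q}\frac{\mu_\pi(n)}{n^s}.
\]

\begin{corollary}\label{cor:LS}
If $X\geq q$, $s\in\mathbb{C}$ and $t\in\R$, then
\[
\|1\|_1\ll1,\qquad\|S_X(s)\|_2^2\ll\frac Xq\sum_{n\leq X}n^{-2\re s},\qquad\|M(\tfrac12+it)\|_2\ll(\log q)^{3/2}.
\]
\end{corollary}

\begin{proof}
The first two bounds are Theorem \ref{thm:LS} with $N=1$ and $N=X$. For the third, insert \eqref{eq:mu}, use the triangle inequality in $d$, and apply Theorem \ref{thm:LS} with $N=q$ for each $d$. Since $w$ is injective on the vectors $\bn$ that occur, the result is
\[
\ll\sum_{d\leq q}d^{-m/2}\Big(\sum_{n\leq q}\frac1n\Big)^{1/2}\ll(\log q)^{3/2}.\qedhere
\]
\end{proof}

The proof of Theorem \ref{thm:LS} needs three lemmas. The first is the source of the factor $1+N/q$.

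\begin{lemma}\label{lem:count}
Let $\cA\subseteq A$ be compact, $N\geq1$, and $\Omega=\bigcup_{w(\bn)\leq N}PUt_\bn^{-1}\cA K$. For all $g\in G$,
\[
|\{\gamma\in P\backslash\Gamma:\gamma g\in\Omega\}|\ll_{\cA}1+N/q .
\]
\end{lemma}

\begin{proof}
The count depends only on $\Gamma g$. If it is nonzero, we may thus assume that $g\in ut_\bn^{-1}\cA K$ with $u\in U$ and $w(\bn)\leq N$. Every element of $\Omega$ has a bottom row of length $O_\cA(N^{1/m})$. So if $\gamma g\in\Omega$, then $v=e_m\gamma\in\mathcal{V}$ satisfies $|vut_\bn^{-1}|\leq CN^{1/m}$ for some $C=C(\cA)\geq1$. In coordinates, this gives
\[
\Big|v_j+\sum_{i<j}v_iu_{ij}\Big|\leq R_j:=CN^{1/m}(t_\bn)_j,\qquad1\leq j\leq m .
\]
Since $(t_\bn)_j\geq N^{-1/m}$ and $\det t_\bn=1$, we have $R_j\geq1$ and $R_1\cdots R_m=C^mN$.

If $v\neq\pm e_m$, then the first nonzero coordinate $v_i$ has $i<m$. It is a nonzero multiple of $q$, so it takes at most $2R_i/q$ values. Each later coordinate $v_j$ takes at most $2R_j+1\leq3R_j$ values once its predecessors are fixed. Summing over $i$, we find at most $m3^mR_1\cdots R_m/q\ll_\cA N/q$ such vectors.
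\end{proof}

\begin{lemma}\label{lem:Bessel}
If $f$ is a locally bounded Borel function on $P\backslash G$, then
\[
\sum_{\bn\in\N^{m-1}}\int_{U(\Z)\backslash G}|f_\bn|^2\leq\int_{P\backslash G}|f|^2 .
\]
Equality holds if the constant terms of $f$ along the standard maximal parabolic subgroups vanish.
\end{lemma}

\begin{proof}
We expand one column at a time. Let $U_j\subseteq U$ consist of the matrices whose upper left $j\times j$ block is the identity. Put $P_j=\GL_j(\Z)\ltimes U_j(\Z)$, with $\GL_j$ in the upper left corner, so that $P_{m-1}=P$ and $P_0=U(\Z)$. For $1\leq j\leq m$, put
\[
f_{n_j,\dots,n_{m-1}}(g)=\int_{U_j(\Z)\backslash U_j}f(ug)\,e\Big(-\sum_{i=j}^{m-1}n_iu_{i,i+1}\Big)du .
\]
This is $f$ for $j=m$ and $f_\bn$ for $j=1$. It is left $P_{j-1}$-invariant, because conjugation by $P_{j-1}$ preserves $U_j$, $U_j(\Z)$ and the character.

Fix $1\leq j\leq m-1$ and let $h=f_{n_{j+1},\dots,n_{m-1}}$. For $x\in\R^j$, let $u(x)$ be the identity matrix with $x$ inserted above the diagonal in column $j+1$. The function $x\mapsto h(u(x)g)$ on $(\R/\Z)^j$ has Fourier coefficients $h^\xi(g)$, indexed by row vectors $\xi\in\Z^j$. For $n\in\Z$ and $\gamma\in\GL_j(\Z)$, they satisfy
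\[
h^{ne_j}=f_{n,n_{j+1},\dots,n_{m-1}},\qquad h^{\xi\gamma}(g)=h^\xi(\gamma g).
\]
Choose representatives for $P_{j-1}\backslash P_j$ in $\GL_j(\Z)$. Every $\xi\neq0$ is uniquely of the form $ne_j\gamma$ with $n\geq1$ and $\gamma$ such a representative. Parseval's identity therefore reads
\[
\int_{(\R/\Z)^j}|h(u(x)g)|^2dx=|h^0(g)|^2+\sum_{n\geq1}\sum_{\gamma\in P_{j-1}\backslash P_j}|f_{n,n_{j+1},\dots,n_{m-1}}(\gamma g)|^2 .
\]
As $|h|$ is left $U_{j+1}$-invariant, the left side is the mean of $|h|^2$ over a fibre of $P_j\backslash G\to P_jU_j\backslash G$. Integrating over $P_j\backslash G$ and unfolding, we obtain
\[
\int_{P_j\backslash G}|f_{n_{j+1},\dots,n_{m-1}}|^2\geq\sum_{n_j\geq1}\int_{P_{j-1}\backslash G}|f_{n_j,\dots,n_{m-1}}|^2 ,
\]
with equality if $h^0=0$. Now iterate from $j=m-1$ down to $j=1$. For the last assertion, note that the integral defining $h^0=f_{0,n_{j+1},\dots,n_{m-1}}$ factors through the constant term of $f$ along the parabolic subgroup of type $(j,m-j)$.
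\end{proof}

\begin{lemma}\label{lem:norm}
For $\pi\in\cF(q)$, we have $\int_{\Gamma\backslash G}|\phi_\pi|^2\ll V(q)L(1,\pi,\Ad)$.
\end{lemma}

\begin{proof}
Let $1<s\leq2$ and $E(g,s)=\sum_{v\in\mathcal{V}}|vg|^{-ms}$. We unfold to $P\backslash G$ and apply the case of equality in Lemma \ref{lem:Bessel} to $\phi_\pi(g)|e_mg|^{-ms/2}$. By \eqref{eq:Fourier} and the substitution $a\mapsto t_\bn^{-1}a$,
\begin{equation}\label{eq:unfold}
\int_{\Gamma\backslash G}|\phi_\pi(g)|^2E(g,s)\,dg=\sum_\bn\frac{|B_\pi(\bn)|^2}{w(\bn)^s}\int_A|W_{\nu_\pi}(a)|^2a_m^{-ms}\frac{da}{\delta(a)}\ll L(s,\pi\times\widetilde\pi),
\end{equation}
where the last step uses \eqref{eq:RS} and \eqref{eq:Stade}. The vectors $dv$ with $v\in\mathcal{V}$, $d\in\N$ and $(d,q)=1$ fill out exactly $\varphi(q)$ residue classes of $\Z^m$ modulo $q$. Hence, for every $g\in G$,
\[
\lim_{s\to1^+}(s-1)E(g,s)=\mathrm{vol}\{x\in\R^m:|x|\leq1\}\cdot\frac{\varphi(q)}{q^m}\prod_{p\nmid q}(1-p^{-m})\gg\frac1{V(q)} .
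\]
Multiply \eqref{eq:unfold} by $s-1$, let $s\to1^+$, and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LS}]
For each $\nu\in\mathcal{N}$ there is a compact set $\cA\subseteq A$ with $\int_\cA W_\nu(a)\,da\neq0$. By continuity and the compactness of $\mathcal{N}$, there is a fixed finite collection of such sets with
\begin{equation}\label{eq:cover}
\sum_\cA\Big|\int_\cA W_\nu(a)\,da\Big|^2\gg1\qquad\text{for all }\nu\in\mathcal{N}.
\end{equation}
Take $\cA$ in this collection, let $\Omega$ be as in Lemma \ref{lem:count}, and put $\omega_\pi=\int_\cA W_{\nu_\pi}(a)\,da$.

Given complex numbers $c_\pi$, let $\Phi=\sum_\pi c_\pi\phi_\pi$ and $f=\Phi\cdot\mathbf{1}_\Omega$. By Lemma \ref{lem:count}, orthogonality and Lemma \ref{lem:norm},
\[
\int_{P\backslash G}|f|^2\ll\Big(1+\frac Nq\Big)\int_{\Gamma\backslash G}|\Phi|^2\ll\Big(1+\frac Nq\Big)\sum_\pi|c_\pi|^2\,V(q)L(1,\pi,\Ad).
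\]
If $w(\bn)\leq N$, then $f_\bn=\Phi_\bn$ on $Ut_\bn^{-1}\cA\,\mathrm{SO}(m)$, since this set is left $U$-invariant and contained in $\Omega$. Restrict the $\bn$-th integral in Lemma \ref{lem:Bessel} to this set. By \eqref{eq:Fourier} and the Cauchy--Schwarz inequality,
\[
\int_{P\backslash G}|f|^2\gg\sum_{w(\bn)\leq N}\int_\cA\Big|\sum_\pi c_\pi B_\pi(\bn)W_{\nu_\pi}(a)\Big|^2\frac{da}{\delta(a)}\gg\sum_{w(\bn)\leq N}\Big|\sum_\pi c_\pi\omega_\pi B_\pi(\bn)\Big|^2 .
\]
Together, these two bounds say that the matrix with entries $\omega_\pi B_\pi(\bn)(V(q)L(1,\pi,\Ad))^{-1/2}$ has operator norm $\ll(1+N/q)^{1/2}$. So does its transpose, which means that
\[
\sum_{\pi\in\cF(q)}\frac{|\omega_\pi|^2}{V(q)L(1,\pi,\Ad)}\Big|\sum_{w(\bn)\leq N}\beta(\bn)B_\pi(\bn)\Big|^2\ll\Big(1+\frac Nq\Big)\sum_{w(\bn)\leq N}|\beta(\bn)|^2 .
\]
It remains to sum over $\cA$ and use \eqref{eq:cover}.
\end{proof}

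\section{Proof of Theorem \ref{thm:ZDE}}

\subsection{A mollified moment}
We use convexity in the following form.

\begin{lemma}\label{lem:PL}
Let $X\geq1$, and let $D\colon\mathbb{C}\to\mathbb{C}^{\cF(q)}$ be entire and of polynomial growth in vertical strips. Suppose that for $\re s\geq2$ it is an absolutely convergent Dirichlet series supported on $n>X$. Let $b,\tau\in\R$ with $b+\tau>0$, let $k\geq0$, and let $r\in\{1,2\}$. If the bound
\[
\|D(s)\|_r\leq C|s+\tau|^kX^{b-\re s}
\]
holds for $\re s=b$, then it holds for $\re s\geq b$.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear form of norm $1$ with respect to $\|\cdot\|_r$. The function $X^{s-b}(s+\tau)^{-k}\ell(D(s))$ is holomorphic on the half-plane $\re s\geq b$. It has polynomial growth there, because $X^sD(s)$ is bounded for $\re s\geq2$. Its modulus is at most $C$ on the boundary, hence on the whole half-plane by the Phragm\'en--Lindel\"of principle. Take the supremum over $\ell$.
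\end{proof}

\begin{proposition}\label{prop:moment}
Let $D(s)$ have components $D(s,\pi)=1-L(s,\pi)M(s,\pi)$. Then
\[
\|D(s)\|_1\ll|s|^{m/2}q^{\frac12-\re s}(\log q)^2,\qquad\re s\geq\tfrac12 .
\]
\end{proposition}

\begin{proof}
Fix $t\in\R$, and put $\tau=1+|t|$ and $X=q\tau^{2m/3}$. On the line $\re s=-\frac12$, the bound \eqref{eq:left} and Corollary \ref{cor:LS} give
\[
\|L(s)-S_X(s)\|_2\ll q|s|^m+X^{3/2}q^{-1/2}=q(|s|^m+\tau^m)\ll q|s+\tau|^m .
\]
By Lemma \ref{lem:PL} with $b=-\frac12$, the left side is $\ll q\tau^m/X=\tau^{m/3}$ at $s=\frac12+it$. Estimating $S_X(\frac12+it)$ by Corollary \ref{cor:LS}, we find that
\[
\|L(\tfrac12+it)\|_2\ll\tau^{m/3}(\log X)^{1/2}\ll(1+|t|)^{m/2}(\log q)^{1/2}.
\]
On the line $\re s=\frac12$, the Cauchy--Schwarz inequality and Corollary \ref{cor:LS} now give
\[
\|D(s)\|_1\leq\|1\|_1+\|L(s)\|_2\|M(s)\|_2\ll|s|^{m/2}(\log q)^2 .
\]
The Dirichlet series of $D$ is supported on $n>q$. A second application of Lemma \ref{lem:PL}, this time with $(X,b,\tau)=(q,\frac12,0)$, completes the proof.
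\end{proof}

\subsection{Counting the zeros}
Put $\eta=1/\log q$. There is nothing to count if $\sigma>1$. If $\sigma\leq1$ and either $q$ is bounded or $\sigma\leq\frac12+\eta$, then Theorem \ref{thm:ZDE} follows from \eqref{eq:RvM} and $\|1\|_1\ll1$. So assume that $q$ is large and $\frac12+\eta\leq\sigma\leq1$. Put
\[
b=\sigma-\eta\geq\tfrac12,\qquad R=2T^2/\eta,\qquad c=b+R .
\]
We apply Jensen's formula to $L(s,\pi)M(s,\pi)=1-D(s,\pi)$ on the disc $|s-c|\leq R$, whose boundary we parametrize by $s(x)=c-Re^{ix/R}$ with $|x|\leq\pi R$.

A zero $\rho$ counted by $N_\pi(\sigma,T)$ has $\eta\leq\re\rho-b\leq\frac12$. Therefore
\[
|\rho-c|^2\leq R^2-2R\eta+2T^2=R^2\Big(1-\frac\eta R\Big),\qquad\text{so}\qquad\log\frac R{|\rho-c|}\geq\frac\eta{2R}.
\]
At the centre, \eqref{eq:LRS} and $c\geq R\geq8$ give $|D(c,\pi)|\leq\zeta(\frac32)^{2m}q^{2-c}\ll1/(qR)$, so $|D(c,\pi)|\leq\frac12$ for large $q$. On the boundary we use $\log|1-z|\leq|z|$. Jensen's formula, multiplied by $R$, thus yields
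\[
\eta\,N_\pi(\sigma,T)\ll\int_{-\pi R}^{\pi R}|D(s(x),\pi)|\,dx+\frac1q .
\]
We have $|s(x)|\leq1+|x|$ and $\re s(x)=b+R(1-\cos\frac xR)\geq b+\frac{x^2}{5R}$, so that
\[
q^{\frac12-\re s(x)}\ll q^{\frac12-\sigma}e^{-x^2/(10T^2)}.
\]
Summing over $\pi$ and applying Proposition \ref{prop:moment}, we conclude that
\begin{align*}
\frac1{V(q)}\sum_{\pi\in\cF(q)}\frac{N_\pi(\sigma,T)}{L(1,\pi,\Ad)}
&\ll q^{\frac12-\sigma}(\log q)^3\int_\R(1+|x|)^{m/2}e^{-x^2/(10T^2)}dx+\frac{\log q}q\\
&\ll T^{1+\frac m2}q^{\frac12-\sigma}(\log q)^3 .
\end{align*}
This proves Theorem \ref{thm:ZDE}.\qed

\end{document}
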